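\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\h}{\mathcal H}
\newcommand{\p}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Normal forms from a single estimate]
{Normal forms on contracting foliations from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kalinin and Sadovskaya on normal forms for a contracting foliation with narrow band spectrum. The theorem provides coordinates on the leaves in which the dynamics is a sub-resonance polynomial, which vary smoothly along each leaf, and whose transition maps lie in a finite dimensional Lie group. We derive all of these properties from one chain rule estimate in an explicit norm equivalent to the $C^N$ norm. The proof uses no formal power series and no invariant manifold theory.
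\end{abstract}

\maketitle

\section{Introduction}

A smooth contraction becomes polynomial in suitable coordinates near its fixed point. This result of Poincar\'e and Sternberg \cite{St} has a non-stationary counterpart, in which the fixed point is replaced by an orbit. It has become a standard tool in rigidity theory, see for example \cite{KSp} and the references in \cite{K}.

Suppose that a diffeomorphism $f$ of a compact manifold $\M$ contracts the leaves of an invariant foliation $W$. One looks for coordinates $\h_x:W_x\to T_xW$ in which the maps
$$
\p_x=\h_{fx}\circ f\circ\h_x^{-1}:\;T_xW\to T_{fx}W
$$
are polynomials of a prescribed kind. They can be made linear if the leaves are one-dimensional \cite{KL}, or if the contraction is $1/2$ pinched \cite{GK,S}. For narrow band spectrum, Guysinsky and Katok \cite{GK,G} obtained sub-resonance polynomials, and Feres \cite{F} gave a geometric treatment. Kalinin and Sadovskaya \cite{KS16} then proved that $\h_x$ can be chosen smooth in $x$ along the leaves, with polynomial transition maps on each leaf. This is Theorem \ref{Main} below.

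The proof in \cite{KS16} has several stages. The Taylor series of $\h_x$ is found degree by degree, by solving equations in quotient bundles. Its coefficients are shown to be smooth along $W$ by the $C^r$ Section Theorem, which requires smoothness of the fast flag to be known first. A further contraction produces the remainder. The transition maps are then treated in three more steps: they preserve the fast foliations, their Taylor coefficients are sub-resonance generated, and their flat parts vanish. This scheme is followed in \cite{K} for a narrower spectrum and finite regularity. Non-uniform contractions are treated in \cite{KS17,M}, see also \cite{BEFR}.

In this paper we replace these stages by one estimate, Lemma \ref{key}. We measure a function by its sub-resonance derivatives \emph{at the origin} and by its other derivatives \emph{on the whole unit ball}. In this norm the homological operator contracts the functions without sub-resonance terms, even when the dynamics is only close to a linear map that preserves the splitting. Consequently, the coordinates and the normal form are obtained together as the fixed point of one explicit map. The estimate does not need an invariant splitting, so we work with a smooth approximation. Smoothness in all variables then comes from differentiating the iteration, and smoothness of the fast flag is a by-product. Finally, the same estimate shows that the distance from a transition map to the sub-resonance generated polynomials grows exponentially along the orbit, unless it is zero.

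The closest earlier argument is that of Tsujii \cite[Section 5.2]{T}, and the idea that existence needs only one contraction, with no induction on the degree, appears there. Working with a sequence of maps under a spectral condition stronger than narrow band, he rescales, splits off the sub-resonance polynomials, and uses a modified $C^R$ norm in which conjugation by the linear part contracts the complement. Each step of his iteration uses the implicit function theorem. He does not consider dependence on the base point along a leaf, or the transition maps. An earlier approach to \cite{GK} through hyperbolic theory in Banach spaces is due to Dovbysh \cite{D}. Rescaling to make the nonlinearity small is classical, see e.g.\ \cite{CFL}, and so is proving smoothness of a fixed point by controlling the derivatives of the iterates, cf.\ \cite{HPS}. Statements like Proposition \ref{rigid} underlie the centralizer and coherence results of \cite{GK,KS16,BEFR}. Our contribution is the explicit nonlinear estimate and its use for every part of the theorem under the original narrow band condition.

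\section{Definitions and Results}

Throughout, $f$ is a $C^\infty$ diffeomorphism of a compact connected manifold $\M$, and $W$ is an $f$-invariant topological foliation with uniformly $C^\infty$ leaves. We call an object \emph{uniformly smooth} if it is $C^\infty$ along the leaves and all these derivatives are continuous, also transversally. For a family of maps $g_x(t)$ this refers to the derivatives in $t$ and in $x$ along $W$, jointly. We write $\E=TW$ and $F=Df|_{\E}$.

\begin{definition}
The map $F$ has \emph{narrow band spectrum} if there are numbers $\la_1\le\mu_1<\dots<\la_l\le\mu_l<0$ with
\begin{equation}\label{nb}
\mu_i+\mu_l<\la_i,\qquad i=1,\dots,l,
\end{equation}
such that the spectrum of the operator induced by $F$ on continuous sections of the complexification of $\E$ lies in the union of the annuli $e^{\la_i}\le|z|\le e^{\mu_i}$.
\end{definition}

We use this assumption through its standard reformulation \cite{GK,P}. There is a continuous $F$-invariant splitting $\E=\E^1\oplus\dots\oplus\E^l$, and for each $\e>0$ there is a continuous Riemannian metric on $\E$ such that
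\begin{equation}\label{rates}
e^{\la_i-\e}|t|\le|Ft|\le e^{\mu_i+\e}|t|\qquad\text{for all }t\in\E^i.
\end{equation}

Let $E=E^1\oplus\dots\oplus E^l$ be a vector space with a splitting. We write $t=(t^1,\dots,t^l)$ and $t^{>i}=(t^{i+1},\dots,t^l)$, and use similar notation for components of maps. A polynomial on $E$ has \emph{type} $s=(s_1,\dots,s_l)$ if it is homogeneous of degree $s_j$ in $t^j$ for each $j$. We put $|s|=\sum s_j$ and $s\cdot\mu=\sum s_j\mu_j$, and denote by $e_j$ the type of the map $t\mapsto t^j$.

\begin{definition}
Let $S_i=\{s:\la_i\le s\cdot\mu\}$. A polynomial map $P$ between spaces with splittings is \emph{sub-resonance} if, for each $i$, all terms of $P^i$ have types in $S_i$. Constant terms are allowed.
\end{definition}

Let $d=\lfloor\la_1/\mu_l\rfloor$. Since all $\mu_j$ are negative,
\begin{equation}\label{lower}
s\in S_i\ \text{ implies that }\ |s|\le d\ \text{ and that }\ s'\in S_i\ \text{ whenever all } s'_j\le s_j.
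\end{equation}
By \eqref{nb}, every $s\in S_i$ other than $e_i$ has $s_1=\dots=s_i=0$. Thus a sub-resonance map is triangular:
\begin{equation}\label{tri}
P^i(t)=L^it^i+q^i(t^{>i}),\qquad\text{where $L^i$ is linear.}
\end{equation}
Suppose that $P:E\to E$ and that $D_0P$ is invertible, that is, all $L^i$ are. Then $P$ is obtained by replacing $t^i$ with $P^i(t)$ successively for $i=1,\dots,l$, and each of these steps has a sub-resonance inverse. So $P$ is a diffeomorphism, and finite compositions of such maps form a group $\bar G$. Its elements are called \emph{sub-resonance generated}. The term applies to maps between two spaces after identifying them by a linear isomorphism that respects the splittings. By \eqref{lower}, the map $t\mapsto P(a+t)-P(a)$ is sub-resonance if $P$ is. Hence the stabilizer $G$ of $0$ in $\bar G$ is generated by the sub-resonance diffeomorphisms that fix $0$, and so it is the group used in \cite{GK,KS16}.

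\begin{theorem}[Kalinin and Sadovskaya \cite{KS16}]\label{Main}
Let $f$ and $W$ be as above. Assume that $\|F\|<1$ in some metric and that $F$ has narrow band spectrum. Then there are $C^\infty$ diffeomorphisms $\h_x:W_x\to\E_x$, $x\in\M$, with the following properties.
\begin{itemize}
\item[(i)] Each map $\p_x=\h_{fx}\circ f\circ\h_x^{-1}$ is a sub-resonance polynomial.
\item[(ii)] $\h_x(x)=0$ and $D_x\h_x=\Id$.
\item[(iii)] The family $\h_x$ is uniformly smooth. In particular, it is continuous in $x\in\M$ in the $C^\infty$ topology, and smooth in $x$ along the leaves.
\item[(iv)] For $y\in W_x$, the map $\h_y\circ\h_x^{-1}:\E_x\to\E_y$ is a sub-resonance generated polynomial.
\end{itemize}
\end{theorem}

The group $\bar G$ is a finite dimensional Lie group (see Lemma \ref{group}), and it contains the translations. Thus (i) and (iv) give the leaves an $f$-invariant structure of the homogeneous space $\bar G/G$.

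\begin{remark}\label{cent}
The proof also recovers the centralizer theorem of \cite{GK}. If $g$ commutes with $f$, preserves $W$, and is a uniformly smooth diffeomorphism along the leaves, then $\h_{gx}\circ g\circ\h_x^{-1}$ is sub-resonance generated.
\end{remark}

\section{Proof of Theorem \ref{Main}}

We set $N=d+1\ge2$ and fix $\e>0$ so small that
\begin{equation}\label{eps}
s\cdot\mu+(2N+4)\e\le\la_i\qquad\text{whenever } s\notin S_i\text{ and }|s|\le N.
\end{equation}
Taking $s=2e_l$, $s=e_i$ and $s=Ne_l$, we get
\begin{equation}\label{eps2}
\mu_l+2\e<0,\qquad \mu_i+2\e<\la_{i+1}-\e,\qquad N(\mu_l+2\e)\le\la_1-4\e.
\end{equation}
We denote $\theta=e^{-\e}$.

\subsection{Construction of local coordinates}\label{local}

Let $E=E^1\oplus\dots\oplus E^l$ be a sum of Euclidean spaces, with the norm $|t|=\max|t^j|$ and the closed unit ball $B$. For a $C^N$ map $u$ from $B$ to a normed space, $|u|_{C^N}$ is the usual $C^N$ norm, and $\partial^su(t)$ is the restriction of $D^{|s|}u(t)$ to $(E^1)^{s_1}\times\dots\times(E^l)^{s_l}$. We define
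\begin{equation}\label{norm}
\|u\|_i=\max\Big\{\,\max_{s\in S_i}|\partial^su(0)|,\ \ \max_{s\notin S_i,\ |s|\le N}\ \sup_B|\partial^su|\,\Big\}.
\end{equation}
This norm is equivalent to the usual one:
\begin{equation}\label{equiv}
\|u\|_i\le|u|_{C^N}\le C\|u\|_i.
\end{equation}
Here and in the rest of this subsection, constants $C$ depend only on $\la,\mu,\e$. The second inequality follows by descending induction on $|s|$, since no type with $|s|=N$ is in $S_i$, and $\sup|\partial^su|\le|\partial^su(0)|+\sum_j\sup|\partial^{s+e_j}u|$.

Let $\sigma_iu$ be the sum of the terms with types in $S_i$ in the Taylor polynomial of $u$ at $0$. By \eqref{lower}, $\partial^s(\sigma_iu)$ vanishes identically for $s\notin S_i$. Hence
\begin{equation}\label{proj}
\|\sigma_iu\|_i\le\|u\|_i\qquad\text{and}\qquad\|u-\sigma_iu\|_i\le\|u\|_i.
\end{equation}
For $w:B\to E$ we put $\|w\|=\max_i\|w^i\|_i$ and $\sigma w=(\sigma_1w^1,\dots,\sigma_lw^l)$.

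A \emph{model map} is a linear isomorphism $A$ between two such spaces that respects the splittings and satisfies the bounds \eqref{rates}. We say that $g$ is \emph{$\delta$-close} to $A$ if $g(0)=0$ and $|g-A|_{C^N}\le\delta$.

\begin{lemma}\label{key}
There is $\delta>0$ such that the following holds for every map $g$ that is $\delta$-close to a model map, and for every $i$.
\begin{itemize}
\item[(a)] We have $|Dg|\le e^{\mu_l+2\e}<1$ on $B$. The restriction of $D_0g$ to $E^1\oplus\dots\oplus E^i$ has norm at most $e^{\mu_i+2\e}$. The $i$-th diagonal block of $D_0g$ has an inverse of norm at most $e^{-\la_i+2\e}$.
\item[(b)] If $\sigma_iu=0$, then $\|u\circ g\|_i\le e^{\la_i-3\e}\,\|u\|_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The model map $A$ satisfies (a) with $\e$ in place of $2\e$, so (a) holds for small $\delta\le1$. In particular, $g$ maps the unit ball into the unit ball. Since $A$ respects the splittings, for $|s|\le N$ the chain rule gives
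$$
\big|\,\partial^s(u\circ g)(t)-\partial^su(g(t))\circ(A,\dots,A)\,\big|\le C\delta\,|u|_{C^N}.
$$
Indeed, every term of this difference contains either $Dg-A$ or a derivative of $g$ of order at least two. If $s\in S_i$ and $t=0$, then $\partial^su(g(t))=0$. If $s\notin S_i$, then by \eqref{eps}, for all $t\in B$,
$$
|\partial^su(g(t))\circ(A,\dots,A)|\le e^{s\cdot\mu+N\e}\|u\|_i\le e^{\la_i-4\e}\|u\|_i.
$$
Using \eqref{equiv} we obtain $\|u\circ g\|_i\le(e^{\la_i-4\e}+C\delta)\|u\|_i$, which gives (b) for small $\delta$.
\end{proof}

We fix this $\delta$ and choose charts in which the lemma applies to $f$. Let $0<\eta\le\delta$ be a number to be specified below. We take a metric on $\E$ that satisfies \eqref{rates} with $\e/2$. We approximate the sub-bundles $\E^i$ by uniformly smooth sub-bundles $E^i\subset\E$. For instance, one can approximate them by smooth sub-bundles of $T\M$ and project these to $\E$, orthogonally for a smooth metric on $\M$.

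We write $E_x$ for the space $\E_x$ with the new splitting and the corresponding maximum norm, and $B_x$ for its unit ball. This splitting need not be invariant. However, if the approximation is close enough, then the block diagonal part $A_x$ of $F_x:E_x\to E_{fx}$ is a model map and $|F_x-A_x|\le\eta/2$.

Let $\exp$ be the exponential map of the leaves for the metric induced by a smooth metric on $\M$. For small $\tau>0$ we put
$$
\xi_x(t)=\exp_x(\tau t)\qquad\text{and}\qquad f_x=\xi_{fx}^{-1}\circ f\circ\xi_x.
$$
As $\tau\to0$, the maps $f_x$ converge to $F_x$ in $C^N(2B_x)$, uniformly in $x$. We fix $\tau$ so that each $f_x$ is $\eta$-close to $A_x$ and maps $2B_x$ into $2B_{fx}$. The families $A_x$, $\xi_x$, $f_x$ are uniformly smooth.

Consider the Banach space of families $w=\{w_x\}$, where $w_x\in C^N(B_x,E_x)$ and $w_x(0)=0$, with finite norm $\|w\|=\sup_x\|w_x\|$. To each $w$ we associate
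$$
p=\sigma w,\qquad u=w-\sigma w,\qquad H_x=\Id+u_x,\qquad P_x=A_x\circ(\Id+p_x).
$$
Thus $w$ encodes both a coordinate change $H_x$ and a sub-resonance polynomial $P_x$. After applying $A_x^{-1}$, the conjugacy equation
\begin{equation}\label{conj}
P_x\circ H_x=H_{fx}\circ f_x
\end{equation}
reads $\Id+u_x+p_x\circ(\Id+u_x)=A_x^{-1}f_x+A_x^{-1}u_{fx}\circ f_x$. It is therefore equivalent to
\begin{equation}\label{fix}
w=\Phi(w):=\phi+Tw+R(w),
\end{equation}
where
$$
\phi_x=A_x^{-1}f_x-\Id,\qquad (Tw)_x=A_x^{-1}u_{fx}\circ f_x,\qquad R(w)_x=p_x-p_x\circ(\Id+u_x).
$$

The operator $T$ is linear. Lemma \ref{key}(b) and \eqref{proj}, applied to each component, give
\begin{equation}\label{T}
\|(Tw)_x\|\le e^{-2\e}\|w_{fx}\|.
\end{equation}
The map $R$ acts in each fiber separately. Since $p$ is a polynomial,
$$
R(w)=-\sum_{j=1}^d\frac1{j!}\,D^jp\,(u,\dots,u).
$$
By \eqref{equiv}, \eqref{proj} and the Leibniz rule, the $j$-th summand is a bounded homogeneous polynomial of degree $j+1\ge2$ in $w$. Hence $R(0)=0$, and the derivative of $R$ satisfies $\|R'(w)\|\le C\|w\|$ for $\|w\|\le1$. We set $\kappa=\theta-e^{-2\e}$ and choose $\rho>0$, independently of $\eta$, so that $\|w\|\le\rho$ implies
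\begin{equation}\label{rho}
\|R'(w)\|\le\kappa,\qquad\sup_{2B_x}|Dp_x|\le\kappa,\qquad|p_x|_{C^N}\le\delta,\qquad|u_x|_{C^N}\le\tfrac12.
\end{equation}
Finally, since $\|\phi\|\le C\eta$, we can choose $\eta$ so that $\|\phi\|\le(1-\theta)\rho$.

Then $\Phi$ maps the ball $\|w\|\le\rho$ into itself and is a $\theta$-contraction on it. So the iterates $w_0=0$, $w_{k+1}=\Phi(w_k)$ converge to a solution $w$ of \eqref{fix}, and we obtain $H_x$ and $P_x$ satisfying \eqref{conj}. By \eqref{rho}, $P_x$ is $\delta$-close to $A_x$, and $H_x$ is a diffeomorphism of $B_x$ onto a set containing $\frac12B_x$.

\subsection{Smoothness along the leaves}\label{smooth}

Each iterate $w_k$ is defined by \eqref{fix} on the balls $2B_x$ and is uniformly smooth. We show that each of its derivatives is bounded on the balls $B_x$ independently of $k$.

We choose a uniformly smooth connection on $\E$ along the leaves that preserves every $E^i$, for example by projecting the Levi-Civita connection of the leaves to these sub-bundles. For a family of maps between fibers, $\nabla_v$ denotes the derivative in $x$ in the direction $v\in\E_x$, with the fibers identified by parallel transport. It commutes with $\sigma$ and with the derivative $D$ in $t$. Moreover, $\nabla R(w)=R'(w)\nabla w$ and
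$$
\nabla_v(u_{fx}\circ f_x)=(\nabla_{Fv}u)\circ f_x+(Du_{fx}\circ f_x)\,\nabla_vf_x.
$$
For $m\ge0$ and $r>N$ we put
$$
a_k(m,N)=\|\nabla^mw_k\|\qquad\text{and}\qquad a_k(m,r)=\sup|D^r\nabla^mw_k|,
$$
where suprema are taken over $x$, over $t\in B_x$, and over unit directions $v_1,\dots,v_m$. We prove that each of these sequences is bounded, by induction on the pair in lexicographic order. We know that $a_k(0,N)\le\rho$. For any later pair it suffices to show that
\begin{equation}\label{rec}
a_{k+1}\le\theta a_k+C',\qquad\text{with $C'$ independent of $k$.}
\end{equation}

First we consider $(m,N)$ with $m\ge1$. Differentiating \eqref{fix}, we get
$$
\nabla^mw_{k+1}=T\,\nabla^mw_k+R'(w_k)\,\nabla^mw_k+Z_k,
$$
where in the first term each direction $v_j$ is replaced by $Fv_j$. The term $Z_k$ is a fixed polynomial expression in the derivatives of $A_x^{-1}$ and $f_x$, and in the $t$-derivatives of $\nabla^jw_k$ with $j<m$, evaluated at $0$, $t$ or $f_x(t)$. So $\|Z_k\|$ is bounded by the inductive assumption. Since $|F_x|=|D_0f_x|<1$, the bounds \eqref{T} and \eqref{rho} yield \eqref{rec}.

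Now we consider $(m,r)$ with $r>N$. We write $p$ and $u$ for the two parts of $w_k$, and note that $D^r\nabla^mw_k=D^r\nabla^mu$. Only two terms of $D^r\nabla^m\Phi(w_k)$ contain this derivative, namely
$$
A_x^{-1}\,(D^r\nabla^mu)_{fx}(f_x(t))\qquad\text{and}\qquad-Dp_x(t+u_x(t))\,(D^r\nabla^mu)_x(t).
$$
In the first one, $Df_x(t)$ is applied to the $r$ arguments of $D^r$, and $F_x$ to the $m$ directions. By Lemma \ref{key}(a), \eqref{eps2} and \eqref{rho}, their sum has norm at most
$$
\big(e^{-\la_1+\e+r(\mu_l+2\e)}+\kappa\big)\,a_k\le\theta a_k.
$$
The other terms involve only derivatives of $w_k$ that are controlled by earlier pairs, so \eqref{rec} holds again.

A uniformly convergent sequence that is bounded in every $C^r$ converges in every $C^r$ on smaller domains, by the interpolation inequalities. We apply this in foliation charts, uniformly in the transversal variable. It follows that $w$ is uniformly smooth on the interiors of the balls $B_x$, and hence so are $H_x$ and $P_x$.

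\subsection{Proof of (i), (ii), (iii)}\label{global}

Let $P_0,P_1,\dots$ be any sub-resonance polynomials that are $\delta$-close to model maps. By Lemma \ref{key}(a) they are diffeomorphisms. We claim that
\begin{equation}\label{attract}
P_{n-1}\circ\dots\circ P_0\to0\quad\text{uniformly on bounded sets,}
\end{equation}
and uniformly over all such sequences. Indeed, by \eqref{tri} an orbit $t_{n+1}=P_n(t_n)$ satisfies $|t^i_{n+1}|\le e^{\mu_i+2\e}|t^i_n|+|q_n^i(t_n^{>i})|$. The polynomials $q_n^i$ have bounded coefficients and vanish at $0$, so the claim follows by descending induction on $i$.

We define $h_x=H_x\circ\xi_x^{-1}$ on $U_x=\xi_x(\operatorname{int}B_x)$. Then $f(U_x)\subset U_{fx}$, and \eqref{conj} becomes
\begin{equation}\label{conj2}
h_{fx}\circ f=P_x\circ h_x.
\end{equation}
Hence the formula
$$
h_x=(P_x^n)^{-1}\circ h_{f^nx}\circ f^n,\qquad\text{where }P_x^n=P_{f^{n-1}x}\circ\dots\circ P_x,
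$$
extends $h_x$ consistently to the increasing sets $f^{-n}(U_{f^nx})$. These sets exhaust $W_x$, since $f$ contracts the leaves. The extension is an injective local diffeomorphism $W_x\to E_x$ satisfying \eqref{conj2}, and it is onto by \eqref{attract}. On balls of a given radius in $W_x$ or in $E_x$, one value of $n$ serves for all $x$. So the families $h_x$ and $h_x^{-1}$ are uniformly smooth, and their derivatives on such balls are bounded uniformly in $x$.

It remains to normalize the derivative $J_x=D_xh_x:\E_x\to E_x$ and to return to the invariant splitting. Consider the flags
$$
\V^i=\E^1\oplus\dots\oplus\E^i\qquad\text{and}\qquad V^i=E^1\oplus\dots\oplus E^i.
$$
By \eqref{tri} and Lemma \ref{key}(a), $D_0P_x$ maps $V_x^i$ to $V^i_{fx}$ with norm at most $e^{\mu_i+2\e}$. Since $J_{fx}\circ F_x=D_0P_x\circ J_x$, any $v\in J_x^{-1}V_x^i$ satisfies $|F^nv|=O(e^{n(\mu_i+2\e)})$. By \eqref{rates} and \eqref{eps2}, such a vector has no component in $\E^j_x$ for $j>i$. Comparing dimensions, we conclude that $J_x\V_x^i=V_x^i$.

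Thus for $J=J_x^{\pm1}$ the component $(Jt)^j$ depends only on $t^j,\dots,t^l$. Composition with such a linear map on either side preserves sub-resonance polynomials. Indeed, on the right it can only increase $s\cdot\mu$, and on the left we use that $S_j\subset S_i$ for $j\ge i$. We set
$$
\h_x=J_x^{-1}\circ h_x.
$$
Then $\p_x=J_{fx}^{-1}\circ P_x\circ J_x$ is sub-resonance for the invariant splitting, which proves (i). Part (ii) is clear, and (iii) holds because $h_x$ and $J_x$ are uniformly smooth.

\subsection{Proof of (iv): Transition maps}

We fix $y\in W_x$ and put $G_n=h_{f^ny}\circ h_{f^nx}^{-1}$. By \eqref{conj2},
$$
G_{n+1}\circ P_{f^nx}=P_{f^ny}\circ G_n.
$$
The leafwise distance between $f^nx$ and $f^ny$ is bounded, so the maps $G_n$ are bounded in $C^N$ on the unit balls. We identify all fibers with one space $E$ by isometries that respect the splittings. Proposition \ref{rigid} below shows that $G_0$ is sub-resonance generated. Since $J_x$ and $J_y^{-1}$ are sub-resonance, the same holds for $\h_y\circ\h_x^{-1}=J_y^{-1}\circ G_0\circ J_x$, which is (iv). Taking instead $G_n=h_{gf^nx}\circ g\circ h_{f^nx}^{-1}$ gives Remark \ref{cent}.

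\begin{proposition}\label{rigid}
Let $P_n$ and $\bar P_n$, $n\ge0$, be sub-resonance polynomial maps of $E$ that are $\delta$-close to model maps. Let $G_n$ be $C^N$ diffeomorphisms of $E$ such that
$$
G_{n+1}\circ P_n=\bar P_n\circ G_n\qquad\text{and}\qquad\sup_n|G_n|_{C^N(B)}<\infty.
$$
Then $G_0\in\bar G$.
\end{proposition}

We need a description of $\bar G$ by linear conditions, cf.\ \cite{GK}. Let $\G_i$ be the set of maps $E\to E^i$ of the form $Lt^i+a(t^{>i})$, where $L$ is any endomorphism of $E^i$, and $a$ is an $E^i$-valued polynomial such that the \emph{shear} $t\mapsto t+a(t^{>i})$ belongs to $\bar G$.

\begin{lemma}\label{group}
\
\begin{itemize}
\item[(a)] $\G_i$ is a finite dimensional vector space, and it contains all polynomials $E\to E^i$ with types in $S_i$.
\item[(b)] If $b\in\G_i$, $K\in GL(E^i)$ and $Q\in\bar G$, then $K\circ b\circ Q\in\G_i$.
\item[(c)] A map $Q$ is in $\bar G$ if and only if $Q^i\in\G_i$ for all $i$ and $D_0Q$ is invertible.
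\end{itemize}
\end{lemma}

\begin{proof}
Composing two shears adds the polynomials $a$, and conjugating a shear by $K$ replaces $a$ with $Ka$. So $\G_i$ is a vector space invariant under $K$. By \eqref{tri} it contains the polynomials with types in $S_i$. By \eqref{tri} and induction on the number of factors, the $i$-th component of an element of $\bar G$ has degree at most $d^{\,l-i}$. This proves (a).

For (b) it remains to treat $b\circ Q=LQ^i+a\circ Q^{>i}$ for a sub-resonance diffeomorphism $Q$. The first summand is in $\G_i$ by (a). So is the second, because the shear by $a\circ Q^{>i}$ is the conjugate of the shear by $a$ under the sub-resonance diffeomorphism $(t^1,\dots,t^i,Q^{>i})$.

In (c), necessity follows from (b) with $b(t)=t^i$. Conversely, such a map $Q$ is triangular with invertible diagonal blocks. It is obtained by replacing $t^i$ with $Q^i(t)$ successively for $i=1,\dots,l$, and each step is a block diagonal linear map followed by a shear in $\bar G$.
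\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
We show by descending induction on $i$ that, for all $n$, the component $G_n^i$ agrees on $B$ with an element of $\G_i$. Suppose that this holds for the components with indices greater than $i$. Then $(t^1,\dots,t^i,G_n^{>i})$ agrees on $B$ with a polynomial $Q_n$. Its derivative at $0$ is invertible, because $D_0G_n^{>i}$ is onto and depends only on $t^{>i}$. So $Q_n\in\bar G$ by Lemma \ref{group}(c).

We write $\bar P_n^i(t)=L_nt^i+q_n(t^{>i})$. On $B$, the $i$-th component of the equation for $G_n$ gives
\begin{equation}\label{comp}
G_n^i=L_n^{-1}\circ G_{n+1}^i\circ P_n-L_n^{-1}\circ q_n\circ Q_n,
\end{equation}
and the last term is in $\G_i$ by Lemma \ref{group}.

Let $\Delta_n$ be the distance from $G_n^i$ to $\G_i$ in the norm $\|\cdot\|_i$. We write $G_{n+1}^i=b+u$ with $b\in\G_i$ and $\|u\|_i=\Delta_{n+1}$. By \eqref{proj} we may move $\sigma_iu$ into $b$, and so assume that $\sigma_iu=0$. Since $L_n^{-1}\circ b\circ P_n\in\G_i$, equation \eqref{comp} and Lemma \ref{key} yield
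$$
\Delta_n\le\|L_n^{-1}\circ u\circ P_n\|_i\le e^{-\la_i+2\e}\,e^{\la_i-3\e}\,\|u\|_i=\theta\,\Delta_{n+1}.
$$
The sequence $\Delta_n$ is bounded, so it is zero. As $\G_i$ is finite dimensional, this completes the induction.

By Lemma \ref{group}(c), each $G_n$ agrees on $B$ with an element of $\bar G$. Since
$$
G_0=(\bar P_{n-1}\circ\dots\circ\bar P_0)^{-1}\circ G_n\circ(P_{n-1}\circ\dots\circ P_0),
$$
the map $G_0$ agrees with an element of $\bar G$ on the set $(P_{n-1}\circ\dots\circ P_0)^{-1}(B)$. These sets contain $B$, so this polynomial does not depend on $n$. By \eqref{attract} they exhaust $E$, and hence $G_0\in\bar G$.
\end{proof}

All four parts of Theorem \ref{Main} are now proved. \qed

\end{document}
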